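\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\def\P{\mathcal P}
\def\T{\mathsf T}
\def\Q{\mathbb Q}
\def\Alg{\mathsf{ALG}}
\def\Hom{\operatorname{Hom}}
\def\Com{\operatorname{Com}}
\def\Ass{\operatorname{Ass}}
\def\Lie{\operatorname{Lie}}
\def\Sym{\mathsf{Sym}}

\title{Classifying the Adjoint Tangent Structures on Algebras over an Operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ikonicoff, Lanfranchi and Lemay constructed a pair of adjoint tangent structures on the category of algebras over an operad and on its opposite. We strengthen their existence theorem to a classification. For every operad we construct such pairs from linear data, called tangent bimodules, and theirs corresponds to the unit bimodule. We prove that there are no other pairs when the operad is non-symmetric, over any ring, or when it is unital and the ring contains the rationals. We also give the complete lists for commutative algebras over a Dedekind domain and for Lie algebras over a field of characteristic other than two. In particular, in characteristic $p$ the category of affine schemes has infinitely many limit-preserving tangent structures. Apart from the trivial and the usual one, they are the Frobenius kernels of the tangent bundle.
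\end{abstract}

\tableofcontents

\section{Introduction}

A tangent structure \cite{Ros,CC} equips a category with a functor $\T$ which behaves like the tangent bundle of manifolds. It is extra structure, and one category may carry several. Ikonicoff, Lanfranchi and Lemay proved that, for every operad $\P$ over a commutative ring $R$, both $\Alg_\P$ and $\Alg_\P^{op}$ are Cartesian Rosick\'y tangent categories, with adjoint tangent bundle functors
\[\T(A)=A\ltimes A,\qquad \T^\circ(A)=\mathsf{Free}_A(\Omega_A)\]
\cite[Theorems 4.3.3 and 4.4.4]{ILL}. We call this the \emph{standard} structure. Its differential bundles were studied in \cite{Lan}, and analogues exist for divided power algebras \cite{Iko} and $E_\infty$-rings \cite{BBC}. The purpose of this paper is to find \emph{all} adjoint pairs of tangent structures on $\Alg_\P$ and $\Alg_\P^{op}$.

The closest earlier result is due to Lanfranchi and Lemay \cite{LL}. For $\P=\Com$, they classify the \emph{representable} tangent structures on affine schemes, those of the form $(-)^D$. These correspond to finitely generated projective solid $R$-algebras, so over a principal ideal domain only the trivial and the standard one occur. They ask whether affine schemes have other tangent structures. In other directions, Schwarz \cite{Sch} restricts tangent structures by dimension counts, and finds only two Cartesian ones on vector spaces. Ikonicoff, Lemay and Van der Linden \cite{ILV} construct tangent structures of the form $X\times\mathcal L(X)$.

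Representable tangent structures are adjoint, but we will see that the converse fails. Call $\P$ \emph{unital} if $1_\P$ is in the image of $\circ_1:\P(2)\otimes\P(0)\to\P(1)$.

\begin{main}
Let $\P$ be an operad over a commutative ring $R$.
\begin{enumerate}[(i)]
\item Every tangent bimodule $Q$ over $\P$ (Definition \ref{def:TB}) gives adjoint Cartesian Rosick\'y tangent structures on $\Alg_\P$ and $\Alg_\P^{op}$, with
\[\T(A)=A\ltimes\Hom_{\P(1)}(Q,A).\]
The structure determines $Q$ up to isomorphism, and the standard one is the case $Q=\P(1)$ of Example \ref{ex:solid}.
\item If $\P$ is non-symmetric, or if $\P$ is unital and $R$ is a $\Q$-algebra, then every adjoint tangent structure arises in this way.
\item If $\P=\Com$ and $R$ is a Dedekind domain or a field, then adjoint tangent structures correspond to solid $R$-algebras $S$ equipped, for each prime $p$, with ideals $0=I_{p,0}\subseteq I_{p,1}\subseteq\cdots$ such that $pI_{p,r}\subseteq I_{p,r-1}$.
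\end{enumerate}
\end{main}

These are Theorems \ref{thm:exist}, \ref{thm:complete} and \ref{thm:com}. Over a field, we obtain the following complete lists.
\begin{center}
\begin{tabular}{lll}
Algebras & Characteristic & Adjoint tangent structures\\ \hline
unital associative & any & trivial, standard\\
unital Poisson & $0$ & trivial, standard\\
Lie & $\neq2$ & trivial, constant, standard\\
unital commutative & $0$ & trivial, standard\\
unital commutative & $p$ & trivial, standard, $\mathbb T_1,\mathbb T_2,\mathbb T_3,\dots$
\end{tabular}
\end{center}
Here $\mathbb T_r$ is the $r$-th Frobenius kernel of the tangent bundle:
\[\T_{(r)}(A)=\{a+b\epsilon\in A[\epsilon]: b^{p^r}=0\},\qquad \T_{(r)}^\circ(A)=\Sym_A(\Omega_A)/(\omega^{p^r}:\omega\in\Omega_A).\]

One would like (ii) to hold for every operad. This is false: in its second case, neither unitality nor the condition on $R$ can be dropped (Section \ref{sec:sharp}). For arbitrary operads we prove a less explicit description (Theorem \ref{thm:red}). When $\P(0)=0$ and $R$ is a $\Q$-algebra, we also prove that the conclusion of (ii) holds on nilpotent algebras (Corollary \ref{cor:nil}).

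The key step in (ii) is to show that certain abelian cogroups are free algebras. For associative rings this is a theorem of Bergman and Hausknecht \cite{BH}. For connected graded or complete algebras over an operad, freeness of cogroups is due to Fresse \cite{Fre}. Our cogroups come with no grading or completeness, so we give direct proofs. The role of solid algebras was discovered in \cite{LL}, and our condition \textbf{[TS.1]} generalizes an axiom of \cite{ILV}.

\textbf{Outline:} Section \ref{sec:red} reduces the tangent axioms to two identities. Section \ref{sec:TB} constructs tangent structures from tangent bimodules, and Section \ref{sec:class} proves that the list is complete. Section \ref{sec:ex} treats the main examples and the counterexamples. Section \ref{sec:future} records what remains open.

\textbf{Conventions:} We use the operadic terminology of \cite{LV,ILL}. The operads $\Com$ and $\Ass$ encode unital algebras. We put $K=\P(1)$, so that algebras and their modules are left $K$-modules, and modules over the initial algebra $\P(0)$ are exactly $K$-modules. The free $\P$-algebra on a $K$-module $V$ is
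\[\mathsf F(V)=\bigoplus_n\big(\P(n)\otimes_{K^{\otimes n}}V^{\otimes n}\big)_{\Sigma(n)}.\]
Unadorned tensor products are over $R$. Tangent structures are classified up to natural isomorphisms $\T\cong\T'$ commuting with the structure maps.

\section{Tangent Structures and Natural Modules}\label{sec:red}

In this section, $\P$ is an arbitrary operad. We show that an adjoint tangent structure is determined by the kernel of its projection and by its vertical lift.

\subsection{Adjoint Tangent Structures}

We recall the axioms from \cite[Definition 2.3]{CC}. The projection $p:\T\to1$, sum $s$ and zero $z$ form an additive bundle, that is, a commutative monoid in the slice category. The pullback powers of $p$ are preserved by the iterates of $\T$. The lift $l:\T\to\T^2$ and flip $c:\T^2\to\T^2$ give additive bundle morphisms $(l,z):p\to\T p$ and $(c,1):\T p\to p_\T$. They satisfy $c^2=1$, $c\circ l=l$, and
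\begin{gather}
\T l\circ l=l_\T\circ l,\label{eq:coass}\\
c_\T\circ\T c\circ c_\T=\T c\circ c_\T\circ\T c,\qquad c_\T\circ\T c\circ l_\T=\T l\circ c.\label{eq:braid}
\end{gather}
Finally, the lift is universal: $v=\T s\circ\langle l\circ q_1,z_\T\circ q_2\rangle:\T_2\to\T^2$ exhibits $\T_2$ as the pullback of $\T p$ along $z$. The structure is Rosick\'y if the bundles have negatives.

A tangent structure on $\Alg_\P$ is \textbf{adjoint} if $\T$ has a left adjoint $\T^\circ$. Taking mates then gives a tangent structure on $\Alg_\P^{op}$, which is Cartesian and Rosick\'y if the original one is \cite[Theorem 2.2.2 and Corollary 2.2.4]{ILL}. Conversely, if the tangent bundle functor of a tangent structure on $\Alg_\P^{op}$ preserves limits, then it arises in this way, by the adjoint functor theorem and the same construction. So it suffices to work in $\Alg_\P$.

The following description of additive bundles goes back to Beck.

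\begin{lemma}\label{lem:beck}
The additive bundles over a $\P$-algebra $A$ are the projections $A\ltimes M\to A$, for $M$ an $A$-module, with sum $(a,x,y)\mapsto(a,x+y)$. They all have negatives.
\end{lemma}
\begin{proof}
The zero section splits a bundle as $E=A\oplus M$, and linearity and the unit laws force the formula for the sum. Consider an operation with two inputs $x,y\in M$. Lift these to $(x,0)$ and $(0,y)$ in $E\times_AE\subseteq E\times E$, and lift the other inputs arbitrarily along the sum. The operation vanishes on the lifts, hence on the original inputs. So $M$ is a square-zero ideal. The converse is immediate, and the negative is $(a,x)\mapsto(a,-x)$.
\end{proof}

\begin{definition}
A \textbf{natural module} is a functor $L:\Alg_\P\to\mathsf{MOD}_R$ with an $A$-module structure on each $L(A)$, such that $L(f)$ is linear along $f$ for every algebra morphism $f$. It is \textbf{representable} if its underlying set-valued functor is.
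\end{definition}

By Lemma \ref{lem:beck}, the data $(\T,p,s,z)$ amount to a natural module $L$, with $\T(A)=A\ltimes L(A)$. A functor between varieties of algebras has a left adjoint exactly when its underlying set-valued functor is representable \cite{Freyd}. The underlying set of $\T(A)$ is $A\times L(A)$, and $L(A)$ is the equalizer of $p$ and $0$. Hence $\T$ has a left adjoint if and only if $L$ is representable.

\subsection{Reducing the Axioms}

Let $L=\Alg_\P(B,-)$ be any representable functor to abelian groups. Its zero element is a morphism $\zeta:B\to\P(0)$. Put $\overline B=\ker\zeta$, and let $\overline B^2$ be spanned by the operations of arity at least two on $\overline B$. The \textbf{cotangent module} of $L$ is the $K$-module $Q=\overline B/\overline B^2$. We write $\bar b\in Q$ for the class of $b-\zeta(b)$.

For an $A$-module $M$, the morphisms $B\to A\ltimes M$ lying over $0\in L(A)$ are the maps $b\mapsto(\zeta(b),f(\bar b))$ with $f:Q\to M$ $K$-linear. Therefore
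\[L(A\ltimes M)=L(A)\oplus\Lambda M,\qquad \Lambda M:=\Hom_K(Q,M).\]
The sum which $L$ induces on $\Lambda M$ is the pointwise one. Indeed, the pointwise sum $\Lambda(M\oplus M)\to\Lambda M$ is a homomorphism for the former and is the identity on each factor.

Now let $L$ be a representable natural module. Then
\[\T(A\ltimes M)=A\oplus M\oplus L(A)\oplus\Lambda M.\]
The ideal $L(A)\oplus\Lambda M$ is square-zero. So is $M\oplus\Lambda M$, by Lemma \ref{lem:beck}, because $\T$ preserves additive bundles. Thus all four summands are $A$-modules, and an operation with at least two inputs outside $A$ vanishes unless it is a \textbf{mixed product}
\[\mu(\vec a;x,y)\in\Lambda M,\qquad \vec a\in A^{n-2},\ x\in M,\ y\in L(A),\]
up to the order of the inputs.

Suppose that $\lambda_A:L(A)\to\Lambda L(A)$ is a natural isomorphism of $A$-modules. By naturality, $\lambda_{A\ltimes M}=\lambda_A\oplus\bar\lambda_M$ for an isomorphism $\bar\lambda_M:\Lambda M\to\Lambda\Lambda M$.

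\begin{thm}\label{thm:red}
Adjoint tangent structures on $\Alg_\P$ correspond to pairs of a representable natural module $L$ and a natural isomorphism of modules $\lambda:L\to\Lambda L$ such that:
\begin{description}
\item[{[TS.1]}] $\bar\lambda_{L(A)}=\Lambda(\lambda_A)$;
\item[{[TS.2]}] $\mu(\vec a;x,y)=(\mu\cdot t)(\vec a;y,x)$ for $x,y\in L(A)$, where $t$ transposes the last two inputs.
\end{description}
All of them are Cartesian and Rosick\'y.
\end{thm}
\begin{proof}
Since $\T$ preserves limits, the preservation axioms hold and the structure is Cartesian. By Lemma \ref{lem:beck}, negatives exist, and algebra morphisms which respect projections and zeros respect sums. Write elements of
\[\T^2(A)=A\oplus L(A)\oplus L(A)\oplus\Lambda L(A)\]
as $(a,x,y,w)$. Then $p_\T$ and $\T p$ send this element to $(a,x)$ and $(a,y)$ respectively.

Suppose $l$ and $c$ are given. We have $\T p\circ l=z\circ p$, and hence $p_\T\circ l=p_\T\circ c\circ l=z\circ p$. As $l\circ z=\T z\circ z$, it follows that
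\[l(a,x)=(a,0,0,\lambda x).\]
Such a map is an algebra morphism exactly when $\lambda$ is $A$-linear. Moreover $v(a,x,y)=(a,y,0,\lambda x)$, so $l$ is universal exactly when $\lambda$ is bijective. The identities $c\circ\T z=z_\T$, $c^2=1$ and $c\circ l=l$ now force
\[c(a,x,y,w)=(a,y,x,w).\]
This map is an algebra morphism exactly when \textbf{[TS.2]} holds. On $\Lambda L(A)$, the maps $l_\T$ and $\T l$ are $\bar\lambda_{L(A)}$ and $\Lambda(\lambda_A)$, with values in $W=\Lambda\Lambda L(A)\subseteq\T^3(A)$. Hence \eqref{eq:coass} is equivalent to \textbf{[TS.1]}.

Conversely, define $l$ and $c$ by these formulas. Only \eqref{eq:braid} remains to be checked. The module $\T^3(A)$ is the sum of $W$ and the images of $z_1=z_{\T^2}$, $z_2=\T z_\T$ and $z_3=\T^2z$. Both $c_\T$ and $\T c$ fix $W$ pointwise, and
\begin{align*}
c_\T z_1&=z_2,& c_\T z_2&=z_1,& c_\T z_3&=z_3c,\\
\T c\,z_1&=z_1c,& \T c\,z_2&=z_3,& \T c\,z_3&=z_2.
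\end{align*}
So both sides of the first identity send $z_1,z_2,z_3$ to $z_3c,z_2c,z_1c$, and they agree. Both sides of the second identity give $z_2\circ\T z$ when precomposed with $z_\T$, and $z_1\circ l$ when precomposed with $\T z$. On the remaining summand $\Lambda L(A)$ they agree by \textbf{[TS.1]}.
\end{proof}

\section{Tangent Bimodules}\label{sec:TB}

In this section we extract a ring from each adjoint tangent structure. We then construct tangent structures from such rings, for every operad.

\subsection{Solid Rings}

\begin{definition}
A \textbf{solid $K$-ring} is a $K$-bimodule $Q$ with an associative bimodule isomorphism $m:Q\otimes_KQ\to Q$, written $m(x\otimes y)=xy$. No unit is required. A \textbf{solid $R$-algebra} is a solid $R$-ring whose two $R$-actions agree.
\end{definition}

Since $m$ is injective, associativity is equivalent to
\begin{equation}\label{eq:solid}
xy\otimes z=x\otimes yz.
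\end{equation}

The cotangent module $Q$ of a pair $(L,\lambda)$ is a solid $K$-ring. Indeed, apply the Yoneda lemma in the $K$-module $M$. The action of $K$ on $\Lambda M$ has the form $(\kappa f)(q)=f(q\kappa)$ for a right action on $Q$. Likewise
\[\bar\lambda(f)(q)(q')=f(q'q)\]
for a bimodule isomorphism $m$. Condition \textbf{[TS.1]} for $A=\P(0)\ltimes M$ gives $\bar\lambda_{\Lambda M}=\Lambda\bar\lambda_M$, which is \eqref{eq:solid}. Note that $Q=0$ forces $L\cong\Lambda L=0$, the trivial structure.

\begin{lemma}\label{lem:solid}
Solid $R$-algebras are commutative. A solid ring over a field $k$ is isomorphic to $0$ or $k$.
\end{lemma}
\begin{proof}
In a solid algebra we may swap the factors in \eqref{eq:solid} and multiply, which gives $zxy=yzx$. Hence $ab(cd)=(cd)ab$, and products span the algebra.

Let $Q\ne0$ be a solid $k$-ring. Pure tensors of nonzero elements are nonzero, so $Q$ has no zero divisors, and \eqref{eq:solid} gives $yz\in kz$. For $z\neq0$, the map $y\mapsto yz$ is thus a left linear injection $Q\to kz$. So $Q$ has left dimension one and $ez=z$ for some $e$, which is then idempotent. Symmetrically, $Q$ has right dimension one. Therefore $Q=ke=ek$, the element $e$ is a unit, and $e\kappa=(e\kappa)e=e(\kappa e)=\kappa e$.
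\end{proof}

\subsection{The Tangent Structures of a Tangent Bimodule}

Regard $\P(n)$ as a $K$-bimodule through its output and its $i$-th input, and let $\P(n)\otimes_iQ$ be the resulting tensor product over $K$. A tangent bimodule is a rule for moving elements of $Q$ from the output of an operation to an input.

\begin{definition}\label{def:TB}
A \textbf{tangent bimodule} over $\P$ is a solid $K$-ring $Q$ with bimodule maps
\[\sigma_i:Q\otimes_K\P(n)\to\P(n)\otimes_iQ\qquad(1\le i\le n),\]
written $\sigma_i(q\otimes\mu)=\sum\mu'\otimes q'$, such that:
\begin{description}
\item[{[TB.1]}] The family is $\Sigma(n)$-equivariant, and $\sigma_1(q\otimes1_\P)=1_\P\otimes q$.
\item[{[TB.2]}] Let $\nu\in\P(r)$, $r\geq0$. For $j\ne i$, moving $q$ through $\mu\circ_j\nu$ to the $i$-th input of $\mu$ gives $\sum(\mu'\circ_j\nu)\otimes q'$. Moving $q$ through $\mu\circ_i\nu$ to the $k$-th input of $\nu$ gives $\sum(\mu'\circ_i\nu'')\otimes q''$, where $\sigma_k(q'\otimes\nu)=\sum\nu''\otimes q''$.
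\item[{[TB.3]}] $\sigma_i\circ(m\otimes1)=(1\otimes m)\circ(\sigma_i\otimes1)\circ(1\otimes\sigma_i)$.
\item[{[TB.4]}] For $i\neq j$, we have $\sigma_i\sigma_j=\sigma_j\sigma_i$ as maps
\[Q\otimes_KQ\otimes_K\P(n)\to\P(n)\otimes_{K\otimes K}(Q\otimes Q).\]
Here $\sigma_i\sigma_j$ moves the second copy of $Q$ to input $j$, and then the first copy to input $i$.
\end{description}
\end{definition}

Given a solid $K$-ring $Q$ and bimodule maps $\sigma_i$, put $L_Q(A)=\Hom_K(Q,A)$ and
\begin{equation}\label{eq:action}
\begin{aligned}
\mu(a_1,\dots,f,\dots,a_n)(q)&=\sum\mu'(a_1,\dots,f(q'),\dots,a_n),\\
\lambda(f)(q)(q_1)&=f(q_1q),
\end{aligned}
\end{equation}
where $f$ is in position $i$.

\begin{thm}\label{thm:exist}
For any operad $\P$, the formulas \eqref{eq:action} define an adjoint tangent structure $\mathbb T_Q$ if and only if $Q$ is a tangent bimodule. In that case $\Alg_\P$ and $\Alg_\P^{op}$ are Cartesian Rosick\'y tangent categories. The algebra $\T^\circ(A)$ is generated over $A$ by symbols $\mathsf d_q(a)$, additive in $a\in A$ and $K$-linear in $q\in Q$, subject to
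\[\mathsf d_q(\mu(a_1,\dots,a_n))=\sum_{i=1}^n\sum\mu'(a_1,\dots,\mathsf d_{q'}(a_i),\dots,a_n).\]
Moreover, $\mathbb T_Q\cong\mathbb T_{Q'}$ if and only if $Q\cong Q'$ as tangent bimodules.
\end{thm}
\begin{proof}
The functor $L_Q$ is represented by $\mathsf F(Q)$ and has cotangent module $Q$. The multilinear part of $\mathsf F(K^{\oplus(n-1)}\oplus Q)$ is $\P(n)\otimes_iQ$, and similarly with two copies of $Q$. So an identity between the expressions below holds in all algebras exactly when the corresponding tensors agree.

Substituting \eqref{eq:action} into the equivariance, unit and associativity laws of a module gives \textbf{[TB.1]} and \textbf{[TB.2]}. Multilinearity over $R$ is the special case of composition with scalars in $\P(1)$. The action on $\Lambda M\subseteq L_Q(A\ltimes M)$ is again given by \eqref{eq:action}.

The map $\lambda$ is bijective and satisfies \textbf{[TS.1]} because $Q$ is solid. The elements
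\[\lambda(\mu(\vec a,f))(q)(q_1)\quad\text{and}\quad\mu(\vec a,\lambda f)(q)(q_1)\]
are the two sides of \textbf{[TB.3]} at $q_1\otimes q\otimes\mu$, evaluated on $(\vec a,f)$. So $\lambda$ is $A$-linear exactly when \textbf{[TB.3]} holds.

Next, $\mu(\vec a;x,y)(q)(q_1)$ is $\sigma_{n-1}\sigma_n(q_1\otimes q\otimes\mu)$ evaluated on $(\vec a,x,y)$. The other side of \textbf{[TS.2]} gives $\sigma_n\sigma_{n-1}$. Thus \textbf{[TS.2]} is equivalent to \textbf{[TB.4]}, and Theorem \ref{thm:red} applies.

The presentation of $\T^\circ(A)$ spells out what a morphism $A\to A'\ltimes L_Q(A')$ is. Finally, an isomorphism of tangent structures induces natural isomorphisms between the $A$-modules $\Lambda M$, compatible with $\bar\lambda$. These modules and maps determine $Q$, $m$ and, taking $M=A$, the $\sigma_i$.
\end{proof}

We call the structures $\mathbb T_Q$ \textbf{linear}.

\begin{example}\label{ex:solid}
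Let $S$ be a solid $R$-algebra. Then $Q=K\otimes S$ is a tangent bimodule over any operad, with $\sigma_i(s\otimes\mu)=\mu\otimes s$. Axiom \textbf{[TB.4]} is the commutativity of $S$. Here $\T(A)=A\ltimes\Hom_R(S,A)$, with the pointwise action. The case $S=R$ is the standard structure. No finiteness is needed: over $\mathbb Z$ one may take $\Q$, $\mathbb Z[1/n]$ or $\mathbb Z/n$.
\end{example}

\begin{example}\label{ex:const}
If $\P(0)=0$, take $Q=K$ and $\sigma_i=0$ in arities at least two. This is the \textbf{constant} structure. Its tangent bundle is the product of $A$ with a copy of $A$ on which those operations vanish, so it is of the type considered in \cite{ILV}.
\end{example}

\section{The Classification}\label{sec:class}

In this section we prove that, for two large classes of operads, every adjoint tangent structure is linear.

\subsection{Additive Operations}

If $A$ is a $\P$-algebra and $C$ is a commutative unital $R$-algebra, then $A\otimes C$ is a $\P$-algebra. We call $\P$ \textbf{non-symmetric} if it is the symmetrization of a non-symmetric operad. In that case $C$ need only be associative: for a non-symmetric operation $\mu$, put
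\[\mu(a_1\otimes c_1,\dots,a_n\otimes c_n)=\mu(a_1,\dots,a_n)\otimes c_1\cdots c_n.\]

\begin{lemma}\label{lem:add}
Suppose that $\P$ is non-symmetric or that $R$ is a $\Q$-algebra. Every natural map $\prod_{i=1}^n\Hom_K(V_i,A)\to A$ which is additive in each variable is evaluation at a unique element of $\P(n)\otimes_{K^{\otimes n}}(V_1\otimes\dots\otimes V_n)$.
\end{lemma}
\begin{proof}
The map is evaluation at a unique $w\in\mathsf F(\bigoplus V_i)$. Write $w=\sum w_d$ according to the degree in $V_1$. Take $C=R\langle s,t\rangle$ in the first case and $C=R[s,t]$ in the second. Additivity in $\mathsf F(\bigoplus V_i)\otimes C$ gives
\[\sum_d w_d\otimes\big((s+t)^d-s^d-t^d\big)=0.\]
So $w_0=0$, and the coefficient of $s^{d-1}t$ shows that $w_d=0$ for $d\ge2$. The same holds for each $V_i$.
\end{proof}

\begin{corollary}\label{cor:lin}
Under the same hypothesis, a pair $(L,\lambda)$ is linear as soon as $L\cong\Hom_K(Q,-)$ as a functor to abelian groups.
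\end{corollary}
\begin{proof}
Apply Lemma \ref{lem:add} to $(\vec a,f)\mapsto\mu(\vec a,f)(q)$ and to $f\mapsto\lambda(f)(q)(q_1)$. Both have the form \eqref{eq:action}. Restriction to $\P(0)\ltimes M$ shows that the right action and product so obtained are those of $Q$. Now use Theorem \ref{thm:exist}.
\end{proof}

For the next two subsections, let $L=\Alg_\P(B,-)$ be a representable functor to abelian groups. For $f\in\Hom_K(Q,A)$ and $\epsilon\in C$ with $\epsilon^2=0$, define $\langle f,\epsilon\rangle\in L(A\otimes C)$ by
\[b\mapsto\zeta(b)\otimes1+f(\bar b)\otimes\epsilon.\]
This is the image of $f\in\Lambda A\subseteq L(A\ltimes A)$, so it is additive in $f$.

\subsection{Non-symmetric Operads}

\begin{proposition}\label{prop:ns}
If $\P$ is non-symmetric, then $L\cong\Hom_K(Q,-)$ as a functor to abelian groups.
\end{proposition}
\begin{proof}
For $x\in L(A)$ and an idempotent $\pi\in C$, let $[x,\pi]\in L(A\otimes C)$ be the image of $(x,0)\in L(A\times A)$ under
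\[A\times A\to A\otimes C,\qquad(a,a')\mapsto a\otimes\pi+a'\otimes(1-\pi).\]
It is additive in $x$, and $[x,\pi]+[x,1-\pi]=[x,1]$. Let $e_{ij}$ be the matrix units of $M_2(R)$, and put $w=e_{12}+e_{21}$. We construct mutually inverse natural additive maps.

First, compute in upper triangular matrices. The element $[x,e_{11}+e_{12}]-[x,e_{11}]$ vanishes modulo the split square-zero ideal $A\otimes e_{12}$. Hence there is a unique $\theta(x)\in\Hom_K(Q,A)$ with
\[[x,e_{11}+e_{12}]-[x,e_{11}]=\langle\theta(x),e_{12}\rangle.\]

Second, let $f\in\Hom_K(Q,A)$. Since $L$ is abelian, $\langle f,e_{12}\rangle+\langle f,e_{21}\rangle$ is invariant under conjugation by $w$. Since $L$ preserves equalizers, this element lies in $L(A\otimes R[w])$, where $R[w]=R\oplus Rw$. Let $\psi(f)\in L(A)$ be its image under $w\mapsto1$.

We show that $\theta\psi=1$. By Lemma \ref{lem:add}, $\theta\psi$ is induced by an endomorphism of $Q$. So it suffices to consider $A=\P(0)\ltimes Q$ and the inclusion $f:Q\to A$. All the elements above then lie in $\Lambda(Q\otimes C)$, where addition is pointwise. Thus $\psi(f)$ is $f\in\Lambda Q\subseteq L(A)$, and $\theta\psi(f)=f$.

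We show that $\psi\theta=1$. Conjugating the definition of $\theta$ by $w$ and taking complementary idempotents gives $[x,e_{11}]-[x,e_{11}-e_{21}]=\langle\theta(x),e_{21}\rangle$. Therefore
\begin{equation}\label{eq:matrix}
[x,e_{11}+e_{12}]-[x,e_{11}-e_{21}]=\langle\theta(x),e_{12}\rangle+\langle\theta(x),e_{21}\rangle.
\end{equation}
Now let $C$ be freely generated by two idempotents $\pi,\pi'$, and put
\[u=\pi-\pi',\qquad h=[x,\pi]-[x,\pi']\in L(A\otimes C).\]
The involution $\tau$ of $C$ given by $\pi\mapsto1-\pi'$ and $\pi'\mapsto1-\pi$ fixes both $u$ and $h$. The alternating words form a basis of $C$. Comparing words of maximal length shows that the elements $u^d$ and $u^d\pi$, for $d\geq0$, also form a basis. For $\alpha,\beta\in A[u]$ we have
\[\tau(\alpha+\beta\pi)=\alpha+\beta(1+u)-\beta\pi.\]
Multiplication by $1+u$ is injective on $A[u]$, so the fixed subalgebra of $\tau$ is $A[u]$. Hence $h\in L(A[u])$.

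The specialization $(\pi,\pi')\mapsto(1,0)$ shows that $h$ becomes $x$ at $u=1$. The specialization $(\pi,\pi')\mapsto(e_{11}+e_{12},e_{11}-e_{21})$ shows that $h$ becomes \eqref{eq:matrix} at $u=w$. Setting $w=1$ gives $\psi\theta(x)=x$.
\end{proof}

\subsection{Operads in Characteristic Zero}

Let $\Delta=\iota_1+\iota_2\in L(B\sqcup B)$ be the comultiplication of $B$. The next lemma holds over any ring.

\begin{lemma}\label{lem:graded}
Suppose that $B=\bigoplus_{d\ge0}B_d$ is a graded algebra with $B_0=\P(0)$ and $\overline B=B_{>0}$, that $\Delta$ is graded, and that $Q$ is concentrated in degree one. Then $B=\mathsf F(Q)/J$ for a graded ideal $J$ with $d!\,J_d=0$ for all $d$. The resulting inclusion $L\subseteq\Hom_K(Q,-)$ is additive.
\end{lemma}
\begin{proof}
We have $B_1\cong Q$, and $B_d\subseteq\overline B^2$ for $d\ge2$. By induction $B_1$ generates $B$, and $J_0=J_1=0$. The degree one part of $B\sqcup B$ is $\iota_1B_1+\iota_2B_1$. The unit laws therefore give $\Delta(b)=\iota_1(b)+\iota_2(b)$ for $b\in B_1$, which is additivity.

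Let $\iota:Q\to\mathsf F(Q)$ be the inclusion and $C=R[\epsilon_1,\dots,\epsilon_d]/(\epsilon_i^2)$. The sum $\sum_i\langle\iota,\epsilon_i\rangle$ is a morphism $B\to\mathsf F(Q)\otimes C$ restricting to $\iota\otimes\sum\epsilon_i$ on $Q$. It sends the relation $j\in J_d$ to $j\otimes d!\,\epsilon_1\cdots\epsilon_d$, which must vanish.
\end{proof}

For $n\in\mathbb Z$, let $\rho_n:B\to B$ be $n$ times the identity in the group $L(B)$. Then $x\circ\rho_n=nx$ for every $x\in L(A)$.

\begin{proposition}\label{prop:zero}
Let $R$ be a $\Q$-algebra and $\P$ any operad. Then $L\cong\Hom_K(Q,-)$ if and only if $\overline B$ is the sum of the eigenspaces of $\rho_2$ for the eigenvalues $2^d$, $d\ge1$.
\end{proposition}
\begin{proof}
On $\mathsf F(Q)$, the map $\rho_2$ is $2^d$ in degree $d$. Conversely, the eigenspaces together with $\P(0)$ grade $B$. The map $\Delta$ is graded because $\Delta\rho_2=(\rho_2\sqcup\rho_2)\Delta$. Since addition in $\Lambda M$ is pointwise, $\rho_2$ acts on $Q$ by $2$, so $Q$ is concentrated in degree one. Lemma \ref{lem:graded} applies and gives $J=0$.
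\end{proof}

\begin{thm}\label{thm:complete}
Suppose that $\P$ is non-symmetric, or that $\P$ is unital and $R$ is a $\Q$-algebra. Then $Q\mapsto\mathbb T_Q$ is a bijection between the isomorphism classes of tangent bimodules and those of adjoint tangent structures on $\Alg_\P$. These are also the tangent structures on $\Alg_\P^{op}$ whose tangent bundle functor preserves limits.
\end{thm}
\begin{proof}
By Theorem \ref{thm:exist} and Corollary \ref{cor:lin}, it suffices to prove that $L\cong\Hom_K(Q,-)$. The non-symmetric case is Proposition \ref{prop:ns}.

In the unital case, write $1_\P=\sum_i\mu_i\circ_1e_i$ with $e_i\in\P(0)$. Let $\iota\in L(B[t])$ be the inclusion. Using the $B[t]$-module structure, put
\[h=\sum_i\mu_i(e_it,\iota)\in L(B[t]),\qquad h(b)=\sum_dh_d(b)t^d.\]
By naturality, $h$ specializes to $\rho_n$ at $t=n$. For $b\in\overline B$, this gives $h_0(b)=\zeta(b)=0$ and $b=\sum_dh_d(b)$. The identity $\rho_2\rho_n=\rho_{2n}$ reads
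\[\sum_d\rho_2(h_d(b))\,n^d=\sum_d2^dh_d(b)\,n^d\qquad(n\in\mathbb Z).\]
Since $B$ is a $\Q$-vector space, $\rho_2h_d(b)=2^dh_d(b)$. For $d\geq1$ this eigenvector lies in $\overline B$, because $\zeta\rho_2=\zeta$. Now apply Proposition \ref{prop:zero}.
\end{proof}

\begin{corollary}\label{cor:nil}
Let $R$ be a $\Q$-algebra, let $\P(0)=0$, and let $\P_{\le r}$ be the quotient of $\P$ by the operations of arity greater than $r\geq1$. Every adjoint tangent structure on $\Alg_\P$ restricts to a linear one on $\Alg_{\P_{\le r}}$.
\end{corollary}
\begin{proof}
Let $B^d$ be spanned by the operations of arity at least $d$ on $B$. On $\Alg_{\P_{\le r}}$ the functor $L$ is represented by $B/B^{r+1}$, and $\rho_2$ acts on $B^d/B^{d+1}$ by $2^d$. By Proposition \ref{prop:zero}, $L\cong\Hom_K(Q,-)$ on this subcategory. By Lemma \ref{lem:add} for $\P_{\le r}$, operations of arity greater than $r$ act there by zero on $L(A)$. So $\T$ restricts, and Corollary \ref{cor:lin} applies.
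\end{proof}

\section{The Main Examples}\label{sec:ex}

We now make the classification explicit for the four running examples of \cite{ILL} and for Poisson algebras.

\subsection{Modules and Associative, Poisson and Lie Algebras}

\begin{example}
An operad concentrated in arity one is non-symmetric. So adjoint tangent structures on the category of $K$-modules correspond to solid $K$-rings.
\end{example}

\begin{example}
For $\Ass$ over any ring $R$, adjoint tangent structures correspond to solid $R$-algebras, through Example \ref{ex:solid}. Indeed, by Theorem \ref{thm:complete} the left action has the form
\[(a\cdot f)(q)=af(\alpha q)+f(\beta q)a\]
for endomorphisms $\alpha,\beta$ of $Q$. In the identity $(ab)\cdot f=a\cdot(b\cdot f)$, the monomial of shape $fab$ occurs only on the left, so $\beta=0$. Then $1\cdot f=f$ gives $\alpha=1$. The right action is treated in the same way, and $(r1)\cdot f=rf$ gives $rq=qr$. Over a field, Lemma \ref{lem:solid} leaves only the trivial and the standard structure.
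\end{example}

\begin{example}
For unital Poisson algebras over a field of characteristic zero, a nontrivial adjoint structure has $L(A)=A$, by Theorem \ref{thm:complete} and Lemma \ref{lem:solid}. The unit laws show that the product acts by $af+\alpha\{a,f\}$ and the bracket by $\beta\{a,f\}$, for scalars $\alpha,\beta$. The coefficient of $\{a,b\}f$ in the associativity law gives $\alpha=0$. The same coefficient in the Leibniz law gives $\beta=1$. So the structure is the standard one.
\end{example}

\begin{proposition}
Over a field $k$ of characteristic other than two, the adjoint tangent structures on Lie algebras are the trivial, the constant and the standard one.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:solid} we may assume that $Q=B/[B,B]=k$. Restricted to associative algebras, $L$ is represented by the enveloping algebra $U(B)$, with cotangent module $k$. By Proposition \ref{prop:ns}, $U(B)\cong k[x]$, where evaluation at $x$ is additive. By the Poincar\'e--Birkhoff--Witt theorem, $B$ is abelian, so $B=kb$. Both $b$ and $x$ generate $k[x]$ and lie in the augmentation ideal, so they are proportional. As every Lie algebra embeds in an associative one, $L(\mathfrak g)\cong\mathfrak g$ additively.

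The action of scalars and the map $\lambda$ are Lie polynomials in one variable, hence linear and determined by $Q$. The action of $a$ on $f$ is a biadditive Lie polynomial. By Lemma \ref{lem:add} for $\Ass$, it is $\gamma[a,f]$ for some $\gamma\in k$. The Jacobi identity gives $\gamma^2=\gamma$. The two solutions are realized by Examples \ref{ex:const} and \ref{ex:solid}, which are non-isomorphic since only the first has zero action.
\end{proof}

\subsection{Commutative Algebras and Affine Schemes}

Over a $\Q$-algebra $R$, Theorem \ref{thm:complete} and the unit law show that the adjoint tangent structures for $\Com$ correspond to all solid $R$-algebras. We now allow positive and mixed characteristic.

\begin{lemma}\label{lem:dvr}
Let $R$ be a discrete valuation ring with uniformizer $\varpi$ and fraction field $E$. Every solid $R$-algebra $S$ is isomorphic to $0$, $E$, $R$, $R/\varpi^e$ or $R/\varpi^e\times E$.
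\end{lemma}
\begin{proof}
By Lemma \ref{lem:solid}, $S\otimes E$ and $S/\varpi S$ have dimension at most one. Let $T$ be the torsion submodule. Then $D=S/T$ is a submodule of $E$ with $DD=D$, so it is $0$, $R$ or $E$.

If $D=R$, write $S=Rx\oplus T$. Commutativity and injectivity of $m$ give $x\otimes t=t\otimes x$ for $t\in T$. These lie in different summands, so $T=0$.

Otherwise $T/\varpi T=S/\varpi S$. We use two standard facts \cite{Kap}: a non-divisible torsion module has a nonzero cyclic summand, and a bounded pure submodule is a summand. They give $S=C\oplus S'$, with $C$ cyclic torsion, possibly zero, and $S'$ divisible. Then
\[S\cong S\otimes S=(C\otimes C)\oplus(S'\otimes S'),\]
and $S'\otimes S'$ is an $E$-vector space. Hence $T=C$, $S'\cong D$, and $S=C\times D$ as algebras. Finally, a nonzero cyclic solid algebra is some $R/\varpi^e$.
\end{proof}

By localization, a solid algebra $S$ over a Dedekind domain or a field has two further properties. It is spanned by $d$-th powers for every $d\ge1$, and $SI=I$ for every ideal $I$. Here ideals are understood to be $R$-submodules.

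Multiplication identifies $\Sym^d(S)$ with $S$ for $d\ge1$. So each $f\in\Hom_R(S,A)$ induces linear maps $f^{(d)}:S\to A$ with $f^{(d)}(q_1\cdots q_d)=f(q_1)\cdots f(q_d)$.

\begin{thm}\label{thm:com}
Let $R$ be a Dedekind domain or a field. Adjoint tangent structures on $\Alg_{\Com}$ correspond, up to isomorphism, to solid $R$-algebras $S$ equipped with ideals
\[0=I_{p,0}\subseteq I_{p,1}\subseteq I_{p,2}\subseteq\cdots,\qquad pI_{p,r}\subseteq I_{p,r-1},\]
for each prime $p$. The tangent bundle is $A\ltimes L(A)$, where
\[L(A)=\{f\in\Hom_R(S,A): f^{(p^r)}(I_{p,r})=0\text{ for all }p,r\}.\]
The structure maps are the restrictions of those of Example \ref{ex:solid}.
\end{thm}
\begin{proof}
Let $(L,\lambda)$ be as in Theorem \ref{thm:red}.

\emph{Step 1: the grading.} The module structure makes the multiplicative monoid $\mathbb A^1$ act on $\operatorname{Spec}B$. As usual, this is a grading of $B$, with $(ax)(b)=a^dx(b)$ for $b\in B_d$. The identities $0x=0$ and $a(x+y)=ax+ay$ show that $B_0=R$, that $\overline B=B_{>0}$ and that $\Delta$ is graded. Thus $Q=\bigoplus_{d\geq1}Q_d$, and
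\[(af)(q)=a^df(q)\qquad(f\in\Lambda M,\ q\in Q_d).\]
In particular $qr=r^dq$ for $r\in R$. The $R[t]$-linearity of $\bar\lambda$ for $M=Q[t]$ gives $Q_dQ_{d'}\subseteq Q_{dd'}$. Hence $S=Q_1$ is a solid $R$-algebra.

\emph{Step 2: $Q=S$.} Otherwise, let $n>1$ be minimal with $N=Q_n\ne0$. Then
\[N\cong(S\otimes N)\oplus(N\otimes S).\]
By \eqref{eq:solid}, the injective maps $m\otimes1$ and $1\otimes m$ are equal. They send $S\otimes N\otimes S$ into the distinct summands $N\otimes S$ and $S\otimes N$ of $Q\otimes Q$. Therefore $S\otimes N\otimes S=0$.

Localize at a maximal ideal. Left and right localization agree on $N$, since $qr=r^nq$. If $S$ is $0$ or $R$, then $N=0$; this covers the case of a field. Otherwise use Lemma \ref{lem:dvr}. If $E$ is a factor of $S$, then $N[1/\varpi]=0$, so $E\otimes N=N\otimes E=0$. If $R/\varpi^e$ is a factor, then $N=\varpi N$, so $R/\varpi^e\otimes N=N\otimes R/\varpi^e=0$. In all cases $N$ vanishes locally, a contradiction.

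\emph{Step 3: the lift.} By Lemma \ref{lem:graded}, $L$ is the submodule of $\Hom_R(S,-)$ cut out by a graded ideal $J\subseteq\Sym(S)$ with $J_0=J_1=0$. The natural map $x\mapsto\lambda(x)(q)(q')$ is $A$-linear, so it is evaluation at an element of $B_1=S$. Restriction to $\Lambda M$ shows that this element is $q'q$. Hence $\lambda$ is the restriction of \eqref{eq:action}.

Conversely, let $J$ be a graded ideal with $J_0=J_1=0$ whose zero locus $L$ is closed under addition. Then $L$ is a natural module with the same $\Lambda$ as $\Hom_R(S,-)$. It inherits \textbf{[TS.1]} and \textbf{[TS.2]}, provided that $\lambda$ restricts to a bijection $L\to\Lambda L$. This proviso says that
\[f\in L(A)\iff f(-\cdot q)\in L(A)\text{ for all }q\in S.\]
View each $J_d$ as a submodule of $S$. Since $f(-\cdot q)^{(d)}=f^{(d)}(-\cdot q^d)$ and $d$-th powers span $S$, the proviso says that the modules $SJ_d$, in degree $d$, generate $J$. As $SI=I$ for ideals, this holds exactly when every $J_d$ is an ideal of $S$. A family of ideals $J_d$ forms an ideal of $\Sym(S)$ exactly when $J_d\subseteq J_{d+1}$.

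\emph{Step 4: the sum.} For $0<i<d$, the part of $B\otimes B$ of bidegree $(i,d-i)$ is
\[S/J_i\otimes S/J_{d-i}\cong S/J_{\max(i,d-i)}.\]
The component of $\Delta(j)$ there is $\binom dij$. So $L$ is closed under addition exactly when
\begin{equation}\label{eq:binom}
\tbinom di J_d\subseteq J_{\max(i,d-i)}\qquad(0<i<d).
\end{equation}
The greatest common divisor of these binomial coefficients is $p$ if $d$ is a power of a prime $p$, and is $1$ otherwise. It kills $J_d/J_{d-1}$. So $J_d$ is a torsion group, and its $p$-primary part changes only when $d$ is a power of $p$. Let $I_{p,r}$ be the $p$-primary part of $J_{p^r}$. Then $pI_{p,r}\subseteq I_{p,r-1}$ and
\[J_d=\sum_{p^r\le d}I_{p,r}.\]
Conversely, given such chains, this formula defines an ideal $J$ generated by the $I_{p,r}$ in degree $p^r$. It suffices to check \eqref{eq:binom} on these generators. There it holds because $p$ divides $\binom{p^r}{i}$ and $\max(i,p^r-i)\ge p^{r-1}$.

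Finally, $(L,\lambda)$ determines $S$ and $J$ up to isomorphism, and hence the chains.
\end{proof}

\begin{corollary}\label{cor:frob}
Over a field $k$ of characteristic zero, affine schemes have exactly two limit-preserving tangent structures. In characteristic $p$, they have the trivial one, the standard one, and the pairwise non-isomorphic structures $\mathbb T_r$, $r\ge1$, of the introduction.
\end{corollary}
\begin{proof}
We have $S=0$ or $S=k$. In the second case only the chain for $p=\operatorname{char}k$ can be nonzero. It is then determined by the least $r$ with $I_{p,r}=k$, which gives $L(A)=\{b\in A:b^{p^r}=0\}$. A morphism $A\to A'\ltimes L(A')$ is a morphism $A\to A'$ together with a derivation whose values have vanishing $p^r$-th power. This gives the formula for $\T^\circ_{(r)}$.
\end{proof}

By \cite{LL}, the structures $\mathbb T_r$ are not representable. They give a positive answer to the question raised there, already over a field.

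\subsection{Sharpness of the Hypotheses}\label{sec:sharp}

The structures $\mathbb T_r$ are not linear, since $B=k[x]/(x^{p^r})$ is not free. So Theorem \ref{thm:complete} fails for unital operads in characteristic $p$. The other two hypotheses are also needed.

\begin{example}
Consider non-unital commutative $\Q$-algebras, and let $\Gamma=(\Q,+)$. Let $L(A)$ be the $\Q$-vector space of homomorphisms from $\Gamma$ to the group of invertible elements of $1+A$, with $A$ acting by zero. This natural module is represented by the augmentation ideal of the group algebra $\Q[\Gamma]$.

Here $\Lambda M=\Hom_{\mathbb Z}(\Gamma,M)=M$, with zero action, and all mixed products vanish. So $\lambda=1$ satisfies \textbf{[TS.1]} and \textbf{[TS.2]}. The resulting adjoint tangent structure is not linear, because $\Q[\Gamma]$ has non-constant units and so is not a polynomial ring.
\end{example}

\begin{example}
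On commutative algebras over a field $k$ of characteristic zero, put
\[\T(A)=A\oplus\operatorname{Nil}(A)\epsilon\subseteq A[\epsilon].\]
We have $\operatorname{Nil}(A\ltimes M)=\operatorname{Nil}(A)\oplus M$. So each $\T^m\T_n(A)$ consists of the elements of its standard counterpart whose non-constant coefficients are nilpotent. The standard structure maps and pullbacks therefore restrict, giving a Cartesian Rosick\'y tangent structure. It is neither trivial nor standard, since $\T(k)=k$ while $\operatorname{Nil}\neq0$. Thus adjointness cannot be omitted from the classification on $\Alg_\P$.
\end{example}

\section{Future Work}\label{sec:future}

We end with three problems which this paper does not settle.
\begin{enumerate}[(i)]
\item For a general symmetric operad, Theorem \ref{thm:red} is a complete description but not an explicit list. When $\P(0)=0$ and $R$ is a $\Q$-algebra, Corollary \ref{cor:nil} reduces the problem to extending linear structures beyond nilpotent algebras. Which operads, like $\Lie$ over a field, admit only linear extensions?
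\item Does Theorem \ref{thm:com} hold over every Noetherian ring? Is there a similar list for unital operads in characteristic $p$?
\item The differential bundles of the standard structure are described in \cite{Lan}. What are the differential bundles and connections of the Frobenius structures $\mathbb T_r$?
\end{enumerate}

\end{document}
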